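# A short proof of the dichotomy for finite-valued CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thapper and Živný proved that every finite-valued constraint satisfaction problem is either solved exactly by its basic linear programming relaxation or is NP-hard. We give a short, self-contained proof. It rests on one statement, which we prove directly: if a core language with constants cannot express Max-Cut, then every instance that is invariant under a group of permutations of its variables has an invariant optimal solution. The proof covers infinite languages. It also reproves Kolmogorov's theorem that a binary symmetric fractional polymorphism yields symmetric ones of all arities, which the original proof uses as an input.

## 1. Introduction

### 1.1 The theorem

Let $D$ be a finite nonempty set. A *language* $\Gamma$ is a finite or infinite set of functions $f:D^r\to\mathbb Q$ of various arities. A *$\Gamma$-instance* on a finite variable set $V$ is a finite sum

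$$I(x)=\sum_i w_i\,f_i(x_{v_{i,1}},\dots,x_{v_{i,r_i}}),\qquad x\in D^V,$$

with $f_i\in\Gamma$ and $w_i\in\mathbb Q_{\ge0}$. Its minimum is $\operatorname{opt}(I)$. The problem $\mathrm{VCSP}(\Gamma)$ asks for a minimiser, the functions being given by tables. We call it NP-hard if it is NP-hard for some finite subset of $\Gamma$.

The *basic LP relaxation* (BLP) chooses a distribution $\mu_v$ on $D$ for each variable $v$. For each term $i$ it chooses a distribution $\lambda_i$ on assignments to the variables of that term, with marginals $\mu_v$. It minimises $\sum_i w_i\,\mathbb E_{\lambda_i}f_i$. Clearly its value satisfies $\mathrm{BLP}(I)\le\operatorname{opt}(I)$. BLP *solves* $\mathrm{VCSP}(\Gamma)$ if equality holds for all $\Gamma$-instances.

An $m$-ary *fractional polymorphism* of $\Gamma$ is a probability distribution $\omega$ on operations $g:D^m\to D$ such that

$$\mathbb E_{g\sim\omega}\,f(g(x^1,\dots,x^m))\le\frac1m\sum_{j=1}^m f(x^j)\tag{1}$$

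for all $f\in\Gamma$ and all tuples $x^1,\dots,x^m$, with $g$ applied coordinatewise. It is *symmetric* if every $g$ in its support is invariant under permuting its arguments. It is *idempotent* if every such $g$ satisfies $g(a,\dots,a)=a$ for all $a$. As in [13], the probabilities are rational when $\Gamma$ is finite and may be real otherwise.

A language is a *core* if its unary fractional polymorphisms are supported on injective maps. For $E\subseteq D$, let $\Gamma[E]$ be the restriction of $\Gamma$ to $E$. It is a *core of $\Gamma$* if it is a core and $E=g(D)$ for some $g$ in the support of a unary fractional polymorphism of $\Gamma$. Every language has a core (Lemma 6).

For a language $\Delta$, let $\Delta_c$ consist of the functions obtained from those of $\Delta$ by fixing some (possibly no) arguments. Let $\langle\Delta\rangle$ consist of the functions obtained from $\Delta$-instances by minimising over some (possibly no) variables. We say that $\Delta$ satisfies **(MC)** if $\langle\Delta\rangle$ contains a binary $f$ with $\operatorname{argmin}f=\{(a,b),(b,a)\}$ for some $a\ne b$.

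**Theorem 1** (Thapper and Živný [13], together with [8]). *Let $\Gamma$ be a language and $\Gamma'$ a core of $\Gamma$.*

**(a)** *If $\Gamma'_c$ does not satisfy (MC), then $\Gamma$ has symmetric fractional polymorphisms of all arities, BLP solves $\mathrm{VCSP}(\Gamma)$, and a minimiser can be found in polynomial time. If $\Gamma$ is a core, the fractional polymorphisms can be taken idempotent.*

**(b)** *If $\Gamma'_c$ satisfies (MC), then $\mathrm{VCSP}(\Gamma)$ is NP-hard, BLP does not solve it, and $\Gamma$ has no binary symmetric fractional polymorphism.*

In particular, if $\mathrm P\ne\mathrm{NP}$, then $\mathrm{VCSP}(\Gamma)$ is tractable exactly when BLP solves it.

### 1.2 Previous proofs

The dichotomy was first established in special cases, including two-element domains [3], three-element domains [5] and conservative languages [9]. The general proof in [13] has four main steps.

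1. Motzkin's transposition theorem turns the failure of (MC) into a binary fractional polymorphism that is nontrivial on every pair of values.
2. A hyperplane arrangement shows that the definable pairs of values form a connected graph.
3. A Markov chain on mappings $D^2\to D^2$, with an exchange identity for its recurrent states, produces a binary symmetric fractional polymorphism.
4. Kolmogorov's theorem [6, 8] gives symmetric fractional polymorphisms of all arities, and these make BLP exact [12]. A shorter proof of Kolmogorov's theorem, again using Markov chains, is included in [13].

The reduction that adds constants to a core is taken from [5].

The complexity dichotomy also follows from the later classification of general-valued CSPs [7, 10]. That route uses the cyclic term theorem of Barto and Kozik [1], as well as techniques from [8, 13]. To our knowledge, the proof in [13] has remained the simplest one.

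### 1.3 What is new

Condition (MC) describes the smallest case of broken symmetry: the set of minimisers is invariant under swapping two variables, but no minimiser is. Theorem 2 below says that *any* broken symmetry, for any group, produces this smallest case. We prove it by taking a minimal invariant definable set of minimisers and writing down one gadget.

In hindsight, such a statement follows from symmetric fractional polymorphisms of all arities. Our contribution is to prove it directly and derive the dichotomy from it. This removes steps 1 and 3 and the passage from arity two to all arities. Step 2 becomes a one-parameter intermediate value argument. Fractional polymorphisms and LP duality play no role in Section 2, which contains the whole difficulty.

Several ingredients are known, and we reprove them.

- Lemma 3 is equivalent to the connectivity lemma of [13]. Using definable pairs to establish an exchange identity is also an idea from [13].
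- Lemma 4 and the Max-Cut reduction follow [3, 5].
- Lemma 5 is a standard duality argument [2, 12], and the rounding in Section 4 follows [12].
- Lemmas 6 and 7 are versions of facts about cores from [5, 13].
- Seeking a constant tuple in an invariant relation is familiar from the theory of cyclic terms [1].

We assume only the following textbook facts. Max-Cut is NP-hard [4]. A feasible bounded rational linear program has a rational optimal solution, computable in polynomial time [11]. Finally, we use Farkas' lemma [11] in this form: for a rational matrix, either some rational convex combination of the columns has all entries $\le0$, or some nonnegative rational combination of the rows has all entries $>0$.

## 2. Invariant functions have invariant minimisers

Let $E$ be a finite nonempty set. Let $\mathcal F$ be a class of rational-valued functions of finitely many variables ranging over $E$. Assume that $\mathcal F$ contains the constant functions and is closed under:

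- nonnegative rational linear combinations;
- renaming or identifying variables, and adding dummy variables;
- fixing a variable to a value, and minimising over a variable.

Assume also:

**(U)** For each $a\in E$ there is a unary $u_a\in\mathcal F$ whose unique minimiser is $a$.

Call a set $R\subseteq E^V$ *definable* if $R=\operatorname{argmin}r$ for some $r\in\mathcal F$. Definable sets are nonempty. Adding a large multiple of $r(y)-\min r$ to a function enforces $y\in R$ when we minimise over $y$. Hence:

**(P)** If $R$ is definable and $p(y),q(x,y)\in\mathcal F$, then the minimisers of $p$ on $R$ form a definable set, and $x\mapsto\min_{y\in R}q(x,y)$ belongs to $\mathcal F$. Here $x$ and $y$ may be tuples.

A *cut function* is a binary function $k$ such that, for some $a\ne b$,

$$k(a,b)=k(b,a)=0,\qquad k(a,a)=k(b,b)=1,\qquad k\ge1\text{ elsewhere}.$$

A permutation $\sigma$ of $V$ acts on assignments by $(y^\sigma)_v=y_{\sigma(v)}$.

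**Theorem 2.** *Suppose $\mathcal F$ contains no cut function. Let $f:E^V\to\mathbb Q$ belong to $\mathcal F$ and be invariant under a group $G$ of permutations of $V$. Then $f$ has a minimiser that is constant on each orbit of $G$.*

We need two lemmas about definable two-element subsets of $E$.

**Lemma 3.** *For every nonconstant $\varphi:E\to\mathbb Q$ there is a definable pair $\{a,b\}\subseteq E$ with $\varphi(a)<\varphi(b)$.*

*Proof.* Let $S\subseteq E$ be a minimal definable set on which $\varphi$ is nonconstant. One exists because $E$ is definable. Let $A$ be the set of minimisers of $\varphi$ on $S$, and let $B=S\setminus A$.

Take any $a\in A$ and $b\in B$, and put $p_t=(1-t)u_a+tu_b$. The function $t\mapsto\min_Ap_t-\min_Bp_t$ is continuous and piecewise linear with rational coefficients. It is negative at $0$ and positive at $1$, so it vanishes at some rational $t\in(0,1)$. For this $t$, the minimisers of $p_t$ on $S$ form a definable set meeting both $A$ and $B$. By minimality this set is $S$, so $p_t$ is constant on $S$.

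Since $a$ is the unique minimiser of $u_a$, it is therefore the unique maximiser of $u_b$ on $S$. Keeping $b$ fixed and letting $a$ range over $A$ gives $|A|=1$. Symmetrically, $|B|=1$. ∎

**Lemma 4.** *Suppose $\mathcal F$ contains no cut function. If $\{a,b\}$ is a definable pair and $H\in\mathcal F$ is binary, then*

$$H(a,a)+H(b,b)\le H(a,b)+H(b,a).$$

*Proof.* Suppose not. By symmetry assume $H(a,a)\ge H(b,b)$. Put

$$k(x,y)=H(x,y)+H(y,x)+t\,\bigl(u_a(x)+u_a(y)\bigr),\qquad t=\frac{H(a,a)-H(b,b)}{u_a(b)-u_a(a)}\ge0.$$

Then $k(a,a)=k(b,b)>k(a,b)=k(b,a)$. Scale and shift $k$ so that these two values are $1$ and $0$. Then add large penalties for $x\notin\{a,b\}$ and for $y\notin\{a,b\}$. The result is a cut function in $\mathcal F$, a contradiction. ∎

*Proof of Theorem 2.* The set $\operatorname{argmin}f$ is definable and $G$-invariant. Let $R$ be a minimal subset of it with these two properties, and put $R_v=\{y_v:y\in R\}$. By invariance, $R_v$ depends only on the orbit of $v$.

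**Claim.** *Let $v\in V$ and $s,s'\in R_v$, and let $h\in\mathcal F$ be binary. Then $\varphi(x)=h(x,s)-h(x,s')$ is constant on $E$.*

For fixed $x\in E$, the function $y\mapsto\sum_{\sigma\in G}h(x,y_{\sigma(v)})$ belongs to $\mathcal F$ and is $G$-invariant. Its minimisers on $R$ form a definable invariant set. By minimality of $R$, the function takes a constant value $c(x)$ on $R$.

Now give the summand $\sigma=\mathrm{id}$ its own first argument:

$$\begin{aligned}
H(x,x')&=\min_{y\in R}\Bigl[h(x,y_v)+\sum_{\sigma\ne\mathrm{id}}h(x',y_{\sigma(v)})\Bigr]\\
&=c(x')+\min_{e\in R_v}\bigl[h(x,e)-h(x',e)\bigr].
\end{aligned}$$

The first line and (P) show that $H\in\mathcal F$. The second shows that $H(x,x)=c(x)$.

If $\varphi$ is nonconstant, Lemma 3 gives a definable pair $\{a,b\}$ with $\varphi(a)<\varphi(b)$. Taking $e=s$ in $H(a,b)$ and $e=s'$ in $H(b,a)$, we get

$$H(a,b)+H(b,a)\le c(a)+c(b)+\varphi(a)-\varphi(b)<H(a,a)+H(b,b).$$

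This contradicts Lemma 4 and proves the claim.

Fix $v\in V$ and $s,s'\in R_v$. For $y\in E^V$ put

$$\delta(y)=f(y[v\leftarrow s])-f(y[v\leftarrow s']),$$

where $y[v\leftarrow s]$ is $y$ with coordinate $v$ set to $s$. For $w\ne v$, fixing all variables of $f$ except $w$ and $v$ gives a binary function in $\mathcal F$. By the claim, changing $y_w$ does not change $\delta(y)$. Hence $\delta$ is constant on $E^V$.

A minimiser $y\in R$ with $y_v=s$ shows that $\delta\le0$. One with $y_v=s'$ shows that $\delta\ge0$. So $\delta=0$.

It follows that $f$ is constant on the box $\prod_vR_v$. The box contains $R$, so all its points are minimisers. Since $R_v$ depends only on the orbit of $v$, one of these points is constant on each orbit. ∎

## 3. Cores

Summing (1) over the terms of an instance gives the following observation.

**(O)** If $x^1,\dots,x^m$ are optimal for an instance and $g$ lies in the support of a fractional polymorphism of its language, then $g(x^1,\dots,x^m)$ is optimal.

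An assignment to the variable set $D^m$ is the same thing as an operation $g:D^m\to D$. Let $\mathrm{pr}_1,\dots,\mathrm{pr}_m$ be the projections.

**Lemma 5.** *Let $\Omega$ be a set of $m$-ary operations on $D$. Suppose that for every $\Gamma$-instance $F$ on the variable set $D^m$ there is $g\in\Omega$ with*

$$F(g)\le\frac1m\sum_{j=1}^mF(\mathrm{pr}_j).\tag{2}$$

*Then $\Gamma$ has a fractional polymorphism supported in $\Omega$.*

*Proof.* Form a matrix with a column for each $g\in\Omega$ and a row for each $(f,x^1,\dots,x^m)$ as in (1). Its entries are

$$f(g(x^1,\dots,x^m))-\frac1m\sum_jf(x^j).$$

The hypothesis says that no nonnegative rational combination of finitely many rows has all entries positive. By Farkas' lemma, any finitely many of the inequalities (1) are satisfied by a rational distribution on $\Omega$. This suffices for finite $\Gamma$. For infinite $\Gamma$, use compactness of the simplex of distributions on $\Omega$. ∎

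Call $E\subseteq D$ *sufficient* for $\Gamma$ if every $\Gamma$-instance has an optimal assignment with all values in $E$. The set $D$ is sufficient.

**Lemma 6.** *$\Gamma[E]$ is a core of $\Gamma$ if and only if $E$ is a minimal sufficient set. In particular, $\Gamma$ has a core.*

*Proof.* By (O), the image of any map in the support of a unary fractional polymorphism is sufficient. Conversely, every sufficient set $E$ contains such an image: apply Lemma 5 with $m=1$ and $\Omega$ the set of maps into $E$.

Thus every minimal sufficient set is such an image. Moreover, a language is a core exactly when no proper subset of its domain is sufficient. Finally, if $E$ is sufficient, then a subset of $E$ is sufficient for $\Gamma[E]$ exactly when it is sufficient for $\Gamma$. These facts give both directions. ∎

From now on, fix a core $\Gamma'=\Gamma[E]$ of $\Gamma$. An *automorphism* of $\Gamma'$ is a bijection $\pi:E\to E$ with $f(\pi(e_1),\dots,\pi(e_r))=f(e_1,\dots,e_r)$ for all $f\in\Gamma'$ and all $e_1,\dots,e_r\in E$.

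**Lemma 7.** *There is a $\Gamma'$-instance $C(z)$ with variables $(z_e)_{e\in E}$ such that the identity assignment $z_e=e$ is optimal, and every optimal assignment, viewed as a map $E\to E$, is an automorphism of $\Gamma'$.*

*Proof.* By Lemma 6, for each $e\in E$ there is a $\Gamma'$-instance all of whose optimal assignments use the value $e$. The sum of these instances on disjoint variable sets has only surjective optimal assignments.

Among all $\Gamma'$-instances with this property, choose $J$ with the fewest optimal assignments. Every possible term $f(x_{v_1},\dots,x_{v_r})$, with $f\in\Gamma'$ and $v_1,\dots,v_r$ variables of $J$, is constant on $\operatorname{argmin}J$. Otherwise, adding that term with a small positive weight would shrink $\operatorname{argmin}J$.

Fix $s\in\operatorname{argmin}J$. Obtain $C$ from $J$ by substituting $z_{s(v)}$ for each variable $x_v$, so that $C(z)=J(z\circ s)$. The identity is optimal for $C$. If $\pi$ is optimal for $C$, then $\pi\circ s$ is optimal for $J$. Hence $\pi$ is surjective, and every possible term has the same value at $\pi\circ s$ as at $s$. Since $s$ is surjective, $\pi$ is an automorphism. ∎

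Now let $\mathcal F$ consist of the functions in $\langle\Gamma'_c\rangle$ plus arbitrary rational constants. It has the closure properties of Section 2. To verify (U), let $u_a(x)$ be $C$ with $z_a=x$ and with $z_e$ fixed to $e$ for all $e\ne a$. For $x=a$ this assignment is the identity, so it is optimal. For $x\ne a$ it is not injective, so it is not optimal.

We have

$$\Gamma'_c\text{ satisfies (MC)}\iff\mathcal F\text{ contains a cut function}.\tag{3}$$

Indeed, a cut function witnesses (MC), up to an additive constant. Conversely, suppose $f$ witnesses (MC). Then $f(x,y)+f(y,x)$ is invariant under swapping $x$ and $y$ and has no minimiser with $x=y$. By Theorem 2, $\mathcal F$ contains a cut function.

## 4. Proof of Theorem 1(a)

By (3), $\mathcal F$ contains no cut function. Let $\Delta$ be either $\Gamma$ or $\Gamma'_c$, and let $A$ be its domain, $D$ or $E$ respectively.

**Symmetric operations.** Let $F$ be a $\Delta$-instance on the variable set $A^m$. The symmetric group $S_m$ permutes this variable set by permuting coordinates. The average

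$$F^*(g)=\frac1{m!}\sum_{\sigma\in S_m}F(g^\sigma)$$

is an $S_m$-invariant $\Delta$-instance. Its restriction to $E$-valued assignments belongs to $\mathcal F$ and has the same minimum, since $E$ is sufficient.

By Theorem 2, $F^*$ has a minimiser $g$ that is constant on orbits. In other words, $g$ is a symmetric operation. Then

$$F(g)=F^*(g)\le F^*(\mathrm{pr}_1)=\frac1m\sum_jF(\mathrm{pr}_j).$$

So (2) always holds for some symmetric $g$. By Lemma 5, $\Delta$ has a symmetric fractional polymorphism of every arity.

If $\Gamma$ is a core, then $\Gamma=\Gamma'\subseteq\Gamma'_c$, and we may use the fractional polymorphisms of $\Gamma'_c$. These are idempotent, by (O) applied to the instances $u_a$.

**BLP is exact.** Let $I=\sum_iw_if_i(x_{v_{i,1}},\dots,x_{v_{i,r_i}})$ be a $\Delta$-instance. Take a rational optimal BLP solution with common denominator $m$. Write $\lambda_i$ as the uniform distribution on the rows of an $m\times r_i$ matrix over $A$, with columns $c_{i,1},\dots,c_{i,r_i}\in A^m$. Define an instance on the variable set $A^m$ by

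$$F(g)=\sum_iw_i\,f_i\bigl(g(c_{i,1}),\dots,g(c_{i,r_i})\bigr).$$

Then $\frac1m\sum_jF(\mathrm{pr}_j)=\mathrm{BLP}(I)$. Choose a symmetric $g$ satisfying (2).

Every column belonging to a variable $v$ contains each $a\in A$ exactly $m\mu_v(a)$ times. Hence $g$ gives all these columns the same value, which we call $x_v$. Assign arbitrary values to variables that occur in no term. Then

$$\operatorname{opt}(I)\le I(x)=F(g)\le\mathrm{BLP}(I).$$

So BLP solves both $\mathrm{VCSP}(\Gamma)$ and $\mathrm{VCSP}(\Gamma'_c)$.

**Finding a minimiser.** Restrict a given $\Gamma$-instance to $E$, which preserves its optimum. Fix its variables one at a time to values in $E$ that preserve the optimum. Each test concerns a $\Gamma'_c$-instance, up to a known additive constant, so BLP decides it. This is a single polynomial-time algorithm, even when $\Gamma$ is infinite. ∎

## 5. Proof of Theorem 1(b)

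By (3), $\mathcal F$ contains a cut function $k$, say on the pair $\{a,b\}$. In an instance expressing $k$, replace each fixed value $e$ by a new variable $z_e$. This gives a $\Gamma'$-instance $K(x,y,w,z)$, with a tuple $w$ of auxiliary variables, such that $\min_wK(x,y,w,\mathrm{id})$ equals $k(x,y)$ up to an additive constant.

Put $K^+=K+M\cdot C(z)$, where $M$ is a sufficiently large fixed integer. Applying an automorphism to all values in an assignment does not change $K$. By Lemma 7, there is therefore a constant $\gamma$ such that, with all variables ranging over $E$,

$$\min_wK^+(x,y,w,z)-\gamma\quad
\begin{cases}
=k(z^{-1}(x),z^{-1}(y))&\text{if }z\in\operatorname{argmin}C,\\
\ge1&\text{otherwise.}
\end{cases}\tag{4}$$

Regard $K^+$ as a $\Gamma$-instance, by replacing each of its functions with a function of $\Gamma$ that restricts to it. For a graph $X$ with edge set $L$, loops allowed, define

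$$I_X=\sum_{uv\in L}K^+(x_u,x_v,w^{uv},z).$$

Each edge has its own auxiliary variables $w^{uv}$, and $z$ is shared. Let $\operatorname{uncut}(X)$ be the least number of monochromatic edges in a two-colouring of the vertices of $X$. We claim that

$$\operatorname{opt}(I_X)=\gamma|L|+\operatorname{uncut}(X).\tag{5}$$

Since $E$ is sufficient, we need only consider $E$-valued assignments. By (4), any $z\notin\operatorname{argmin}C$ gives cost at least $\gamma|L|+|L|$. Every $z\in\operatorname{argmin}C$ gives minimum cost $\gamma|L|+\min_x\sum_{uv\in L}k(x_u,x_v)$.

In this last sum, replacing all values outside $\{a,b\}$ by $a$ increases no term. On $\{a,b\}$-valued assignments, the sum counts monochromatic edges. This proves (5), and the three assertions follow from it.

**NP-hardness.** Equation (5) reduces Max-Cut to $\mathrm{VCSP}(\Gamma)$ in polynomial time. The reduction uses only the finitely many functions in $K^+$.

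**BLP is not exact.** By (4), $K^+$ has assignments $s$ and $s'$ of cost $\gamma$, both with $z=\mathrm{id}$, in which $(x,y)$ equals $(a,b)$ and $(b,a)$ respectively. Let $X$ be a triangle, and put the uniform distribution on $\{s,s'\}$ on each of the three copies of $K^+$. The marginals agree on shared variables. Hence

$$\mathrm{BLP}(I_X)\le3\gamma<3\gamma+1=\operatorname{opt}(I_X).$$

**There is no binary symmetric fractional polymorphism.** By (5) for a single edge, $s$ and $s'$ are optimal for $K^+$. Suppose $g$ lies in the support of a binary symmetric fractional polymorphism. By (O), $g(s,s')$ also has cost $\gamma$. It gives $x$ and $y$ the same value $g(a,b)=g(b,a)$. But (5) for a single loop says that every assignment with $x=y$ costs at least $\gamma+1$, a contradiction. ∎

Together, (a) and (b) show, with no complexity assumption, that three properties of a finite-valued language are equivalent: having a binary symmetric fractional polymorphism, having symmetric fractional polymorphisms of all arities, and being solved by BLP. This recovers the characterisation in [6, 8].
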